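\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\Bh}{\widehat\beta}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\dom}{dom}

\title{A short proof of the vanishing-order limit\\
for a viscous Cahn--Hilliard system\\ with fractional operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Colli, Gilardi and Sprekels considered a viscous Cahn--Hilliard system that
contains spectral powers $A^{2r}$ and $B^{2\sigma}$ of two selfadjoint
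operators and a possibly nonsmooth double-well potential. They showed that, as
$\sigma$ tends to zero, suitable solutions converge weakly to a solution of a
phase relaxation problem involving the projection onto the kernel of $B$. We
give a short and self-contained proof of their theorem. Its main step is an
application of Fatou's lemma in time, which shows that the order parameter
converges strongly although no compact embedding is available. The same
argument provides the existence of solutions for fixed $\sigma$.

\medskip\noindent
{\bf Key words:} Cahn--Hilliard systems, fractional operators, singular limits,
subdifferentials.

\medskip\noindent
{\bf AMS (MOS) Subject Classification:} 35K90, 35R11, 35B40, 47J35.
\end{abstract}

\section{Introduction}

This note is concerned with the limit $\sigma\searrow0$ in the system
\begin{align}
 &\dt\phi+A^{2r}\mu=0, \label{I1}\\
 &\tau\dt\phi+B^{2\sigma}\phi+F'(\phi)=\mu+f, \label{I2}\\
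 &\phi(0)=\phi_0. \label{I3}
\end{align}
Here $\tau>0$, and $A$ and $B$ are nonnegative selfadjoint operators in
$L^2(\Omega)$ with compact resolvents. When $A^{2r}$ and $B^{2\sigma}$ are both
the negative Neumann Laplacian, this is the viscous Cahn--Hilliard model for
phase separation, with order parameter $\phi$ and chemical potential $\mu$. The
potential $F=\Bh+\widehat\pi$ consists of a convex part, which may be nonsmooth
and may take the value $+\infty$, and a part with Lipschitz continuous
derivative $\pi$. The quartic, logarithmic and double obstacle potentials are
all of this form.

Well-posedness for \eqref{I1}--\eqref{I3} was studied in \cite{CGS1}. Limits of
vanishing order were considered in \cite{ASS} for a Cahn--Hilliard system with
fractional Dirichlet Laplacians, and in \cite[Sect.~7]{CG} for a nonconserved
phase field system. For the present system, Colli, Gilardi and Sprekels proved
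in \cite[Thm.~2.5]{CGS2} that \eqref{I2} becomes in the limit
\begin{equation}\label{I4}
 \tau\dt\phi+\phi-P\phi+F'(\phi)=\mu+f,
\end{equation}
where $P$ is the orthogonal projection onto $\ker B$. The obstacle is that a
uniform bound on $B^\sigma\phi$ carries no compactness as $\sigma\searrow0$,
while $F$ is not convex. The proof in \cite{CGS2} takes its estimates on the
approximating problem of \cite{CGS1} and then works with weak convergence only.
It rewrites both variational inequalities so as to isolate a concave quadratic
term, absorbs this term by an exponential weight, and treats the product of
$\mu$ and $\phi$ by a compactness argument.

We prove instead that the order parameter converges strongly, after which the
limit is immediate. Let $(\phi_\sigma,\mu_\sigma)$ be solutions with weak limit
$(\phi,\mu)$, and test the equation for $\phi_\sigma$ by $\phi_\sigma-\phi$.
The only troublesome term is $(g_\sigma,\phi_\sigma-\phi)$, where $g_\sigma$ is
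a subgradient of the convex part of the energy. Monotonicity does not apply to
it, since this energy may be infinite at $\phi(t)$. However, once
$\eps\norm{g_\sigma}^2$ is added, the term is bounded from below and has a
nonnegative lower limit at almost every fixed time. The lemmas of Fatou and
Gronwall then give strong convergence. The argument uses so little about the
energy that it also yields existence, starting from an ordinary differential
equation. Thus no result of \cite{CG,CGS1,CGS2} is needed.

The stability of convex gradient flows under Mosco convergence of the energies
is classical, see Attouch \cite{Att}; for an application of this principle to
fractional heat flows of vanishing order, see \cite{CDKNP}. Our
Lemma~\ref{stab} is a statement of the same kind. Its proof is direct and keeps
track of $\mu$, whose mean value is lost when the mass-conserving system is
rewritten as a gradient flow. The use of Fatou's lemma after a pointwise
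argument in time is borrowed from the Hirano--Landes approach to pseudomonotone
evolution equations, see \cite{Hir,KR}. The time primitive of $\mu$ is also
used in \cite{CGS2}.

Section~\ref{STAT} contains the assumptions and the theorem. In
Section~\ref{AUX} we prove an estimate and a stability property for a general
convex energy, and in Section~\ref{ASY} we deduce the theorem from them.

\section{Statement of the problem and results}\label{STAT}

Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain, let $r$,
$\sigma_0$, $\tau$ and $T$ be positive numbers, and put
$Q:=\Omega\times(0,T)$. The norm and inner product of $H:=L^2(\Omega)$ are
written $\norm\cdot$ and $(\cdot,\cdot)$, and real numbers are identified with
constant functions. We suppose that
\begin{equation}\label{hAB}
 \text{$A$ and $B$ are nonnegative selfadjoint operators in $H$ with compact
 resolvents.}
\end{equation}
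Their eigenvalues, in nondecreasing order, are $\lambda_j$ and $\lambda_j'$,
and $\{e_j\}$ and $\{e_j'\}$ are corresponding orthonormal bases of
eigenvectors. Positive powers are defined spectrally, and the spaces
$V_A^\rho:=D(A^\rho)$ and $V_B^\rho:=D(B^\rho)$ carry the graph norms. The other
structural assumptions are:
\begin{align}
 &\text{either $\lambda_1>0$, or $0=\lambda_1<\lambda_2$, $e_1$ is constant,
   and $1\in V_B^\sigma$ for $0<\sigma<\sigma_0$;} \label{hlam}\\
 &\text{$\Bh:\mathbb R\to[0,+\infty]$ is convex and lower semicontinuous, with
   $\Bh(0)=0$;} \label{hbeta}\\
 &\text{$\pi:\mathbb R\to\mathbb R$ is Lipschitz continuous with constant $L$.}
   \label{hpi}
\end{align}
We set $\beta:=\partial\Bh$ and $\Phi(v):=\int_\Omega\Bh(v)\in[0,+\infty]$ for
$v\in H$. The functional $\Phi$ is convex and, by Fatou's lemma, lower
semicontinuous; hence it is weakly lower semicontinuous. The data satisfy
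\begin{align}
 &f_\sigma\in L^2(0,T;H),\qquad f_\sigma\to f
   \ \text{ strongly in $L^2(0,T;H)$ as $\sigma\searrow0$;} \label{hf}\\
 &\phi_0\in V_B^{\sigma_0},\qquad \Phi(\phi_0)<+\infty; \label{hphi}\\
 &\text{if $\lambda_1=0$, then $m_0:=\mean\phi_0$ is an interior point of
   $D(\beta)$,} \label{hm}
\end{align}
where $\mean v:=|\Omega|^{-1}\int_\Omega v$. To identify the limit we need, as
in \cite{CGS2}, the following density condition:
\begin{equation}\label{dens}
\begin{gathered}
 \text{for every $v\in H$ with $\Phi(v)<+\infty$ there are
   $v_k\in V_B^{\sigma_0}$ such that}\\
 v_k\to v\ \text{ in $H$}\quad\text{and}\quad
 \liminf_{k\to\infty}\Phi(v_k)=\Phi(v).
\end{gathered}
\end{equation}

The limiting problem can be stated together with the original one if we agree
that
\[
 B^0:=I-P,\qquad V_B^0:=H,\qquad f_0:=f,
\]
where $P$ is the orthogonal projection of $H$ onto $\ker B$. For
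$\sigma\in[0,\sigma_0)$, a \emph{solution to problem} $(P_\sigma)$ is a pair
$(\phi,\mu)$ with
\begin{equation}\label{reg}
 \phi\in H^1(0,T;H)\cap L^\infty(0,T;V_B^\sigma),\qquad
 \mu\in L^2(0,T;V_A^{2r}),\qquad \Bh(\phi)\in L^1(Q),
\end{equation}
such that $\phi(0)=\phi_0$ and, a.e.\ in $(0,T)$,
\begin{align}
 &(\dt\phi,v)+(A^r\mu,A^rv)=0\quad\text{for all $v\in V_A^r$,} \label{eq1}\\
 &\tau(\dt\phi,\phi-v)+\bigl(B^\sigma\phi,B^\sigma(\phi-v)\bigr)+\Phi(\phi)
   +\bigl(\pi(\phi)-f_\sigma,\phi-v\bigr) \notag\\
 &\qquad\le(\mu,\phi-v)+\Phi(v)\quad\text{for all $v\in V_B^\sigma$.}
   \label{eq2}
\end{align}
(By separability, it makes no difference whether the exceptional set of times
may depend on $v$.) Since $(B^0\phi,B^0(\phi-v))=(\phi-P\phi,\phi-v)$,
inequality \eqref{eq2} with $\sigma=0$ is the variational form of \eqref{I4},
with arbitrary test functions in $H$.

\begin{theorem}\label{main}
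Assume \eqref{hAB}--\eqref{hm}.

\smallskip\noindent
{\rm(i)} Problem $(P_\sigma)$ has a solution for every
$\sigma\in(0,\sigma_0)$. If $\sigma_n\searrow0$ and $(\phi_n,\mu_n)$ is any
solution to $(P_{\sigma_n})$, then there is a triplet $(\phi,\mu,\zeta)$ such
that, along a subsequence,
\begin{align}
 \phi_n&\to\phi &&\text{weakly in $H^1(0,T;H)$,} \label{c1}\\
 \mu_n&\to\mu &&\text{weakly in $L^2(0,T;V_A^{2r})$,} \label{c2}\\
 B^{\sigma_n}\phi_n&\to\zeta &&\text{weakly star in $L^\infty(0,T;H)$.}
   \label{c3}
\end{align}
{\rm(ii)} Assume \eqref{dens} as well. Whenever $\sigma_n\searrow0$ and
solutions $(\phi_n,\mu_n)$ to $(P_{\sigma_n})$ satisfy
\eqref{c1}--\eqref{c3}, we have $\zeta=\phi-P\phi$, and $(\phi,\mu)$ solves
$(P_0)$. Moreover, $\phi_n\to\phi$ strongly in $C^0([0,T];H)$.
\end{theorem}

\begin{remark}
This contains \cite[Thm.~2.5]{CGS2} and is slightly stronger in three
respects. Part (i) holds for all solutions, rather than for those produced by a
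particular approximation. The convergence of the order parameter is strong.
Finally, the hypothesis $\liminf_{|s|\to\infty}s^{-2}F(s)>0$ of \cite{CGS2} is
not required.
\end{remark}

\section{An auxiliary problem}\label{AUX}

If $\lambda_1=0$, we use \eqref{hm} to fix $\delta>0$ with
$\Bh(m_0\pm\delta)<+\infty$. By an \emph{energy} we mean a proper, convex and
lower semicontinuous functional $E:H\to[0,+\infty]$, and we write
$\dom E:=\{E<+\infty\}$. Given $M>0$, we call $E$ \emph{$M$-admissible} if
\[
 E(\phi_0)\le M\qquad\text{and, when $\lambda_1=0$,}\qquad
 E(m_0\pm\delta)\le M.
\]
In this section $f$ is an arbitrary element of $L^2(0,T;H)$. Problem $P(E,f)$
is to find $\phi\in H^1(0,T;H)$ and $\mu\in L^2(0,T;V_A^{2r})$ such that
\begin{align}
 &\dt\phi+A^{2r}\mu=0\quad\text{a.e.\ in $(0,T)$,}\qquad\phi(0)=\phi_0,
   \label{a1}\\
 &g:=\mu+f-\tau\dt\phi-\pi(\phi)\in\partial E(\phi)
   \quad\text{a.e.\ in $(0,T)$.} \label{a2}
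\end{align}
Note that $g\in L^2(0,T;H)$, and that the inclusion means
\begin{equation}\label{sub}
 E(\phi(t))\le\bigl(g(t),\phi(t)-v\bigr)+E(v)\quad\text{for all $v\in H$.}
\end{equation}
The letter $c$ denotes constants, varying from line to line, that depend only
on $M$ and on $\Omega$, $T$, $\tau$, $A$, $r$, $\pi$, $\phi_0$, $\delta$.

\begin{lemma}\label{est}
If $E$ is $M$-admissible and $\norm f_{L^2(0,T;H)}\le M$, then every solution
to $P(E,f)$ satisfies
\[
 \norm\phi_{H^1(0,T;H)}+\norm\mu_{L^2(0,T;V_A^{2r})}+\norm g_{L^2(0,T;H)}
 +\sup_{0\le t\le T}E(\phi(t))\le c.
\]
\end{lemma}

\begin{proof}
{\bf First a priori estimate.}\quad
We start with one half of the usual chain rule (cf.\ \cite[Lemme~3.3]{Bre}).
The function $E(\phi(\cdot))$ is lower semicontinuous, and it is integrable by
\eqref{sub} with $v=\phi_0$. Extend $\phi$ by $\phi_0$ to negative times, write
\eqref{sub} at time $s$ with $v=\phi(s-h)$, where $0<h<t$, and integrate over
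$(0,t)$. This gives
\[
 \frac1h\int_{t-h}^tE(\phi(s))\,ds\le E(\phi_0)
 +\int_0^t\Bigl(g(s),\frac{\phi(s)-\phi(s-h)}h\Bigr)\,ds.
\]
Letting $h\searrow0$, we obtain $E(\phi(t))\le M+\int_0^t(g,\dt\phi)$ for every
$t$. Now $(\mu,\dt\phi)=-\norm{A^r\mu}^2\le0$ by \eqref{a1}. With
$y(t):=\int_0^t\norm{\dt\phi}^2$, Young's inequality and the bound
$\norm{\phi(s)}^2\le2\norm{\phi_0}^2+2Ty(s)$ therefore yield
\[
 E(\phi(t))+\frac\tau2\,y(t)\le M+\frac1{2\tau}\int_0^t\norm{f-\pi(\phi)}^2
 \le c+c\int_0^ty.
\]
Gronwall's lemma bounds $\phi$ in $H^1(0,T;H)$, and hence $\sup_tE(\phi(t))$.

\step{Second a priori estimate}
Put $m:=0$ if $\lambda_1>0$ and $m:=\mean\mu$ if $\lambda_1=0$. By
\eqref{hlam} and \eqref{a1},
\[
 \norm{\mu-m}\le c\norm{A^{2r}\mu}=c\norm{\dt\phi}.
\]
Thus $A^{2r}\mu$, $\mu-m$ and $g-m$ are bounded in $L^2(0,T;H)$, and it only
remains to bound $m$ in $L^2(0,T)$ when $\lambda_1=0$. In this case \eqref{a1}
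implies $\mean\phi=m_0$. At a fixed time, take $v=m_0\pm\delta$ in \eqref{sub},
with the sign of $m$. Then $(g,v-\phi)\le M$, whence
\[
 \delta|\Omega|\,|m|=(m,v-\phi)\le M+\norm{g-m}\,\norm{v-\phi}
 \le c\,(1+\norm{g-m}).\qedhere
\]
\end{proof}

\begin{lemma}\label{stab}
Let $E_n$ be $M$-admissible energies and let $E$ be an energy such that
\begin{itemize}
\item[\rm(a)] $E(u)\le\liminf_nE_n(u_n)$ whenever $u_n\to u$ weakly in $H$;
\item[\rm(b)] there is a set $D\subset\dom E$ on which $E_n\to E$ pointwise,
 and every $z\in\dom E$ is the strong limit of some $v_k\in D$ with
 $E(v_k)\to E(z)$.
\end{itemize}
Let $f_n\to f$ strongly in $L^2(0,T;H)$, and let solutions $(\phi_n,\mu_n)$ to
$P(E_n,f_n)$ satisfy \eqref{c1}--\eqref{c2}. Then $\phi_n\to\phi$ strongly in
$C^0([0,T];H)$, and $(\phi,\mu)$ solves $P(E,f)$.
\end{lemma}

\begin{proof}
After enlarging $M$, Lemma~\ref{est} applies to all the $(\phi_n,\mu_n)$. By
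\eqref{c1}, $\phi_n(t)\to\phi(t)$ weakly in $H$ for every $t$. Hence
$E(\phi(t))\le c$ for every $t$ by (a), and the linear conditions \eqref{a1}
pass to the limit. Let $g_n$ and $g$ be given by the formula in \eqref{a2} for
$(\phi_n,\mu_n,f_n)$ and $(\phi,\mu,f)$. We have to prove the strong
convergence and the inclusion $g\in\partial E(\phi)$.

\step{The basic inequality}
We claim that
\begin{equation}\label{key}
 \liminf_{n\to\infty}\int_J(g_n,\phi_n-z)\ge\int_J\bigl(E(\phi)-E(z)\bigr)
\end{equation}
for every interval $J\subset(0,T)$ and every $z\in C^0([0,T];H)$ such that
$E(z(\cdot))$ is bounded. Given $\eps>0$, set
\[
 X_n:=(g_n,\phi_n-z)+\eps\norm{g_n}^2 .
\]
Fix a time $t$ at which $g_n(t)\in\partial E_n(\phi_n(t))$ for all $n$; almost
every $t$ has this property. For $v\in D$, Young's inequality and \eqref{sub}
give, at this time,
\[
 X_n\ge(g_n,\phi_n-v)-\frac{\norm{v-z}^2}{4\eps}
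 \ge E_n(\phi_n)-E_n(v)-\frac{\norm{v-z}^2}{4\eps}.
\]
By (a) and (b), it follows that
$\liminf_nX_n\ge E(\phi)-E(v)-\norm{v-z}^2/(4\eps)$. Letting $v$ tend to $z(t)$
as in (b), we find
\[
 \liminf_{n\to\infty}X_n(t)\ge E(\phi(t))-E(z(t)).
\]
Moreover, $X_n\ge-\norm{\phi_n-z}^2/(4\eps)$, which is bounded from below
uniformly in $n$ and $t$. So Fatou's lemma applies to $\int_JX_n$. Since
$\int_J\norm{g_n}^2\le c$, it gives \eqref{key} up to an error $c\,\eps$, and
$\eps$ is arbitrary.

\step{Strong convergence}
Let $w_n:=\phi_n-\phi$, so that
\begin{equation}\label{diff}
 \tau\dt w_n+(g_n-g)=(\mu_n-\mu)+(f_n-f)-\bigl(\pi(\phi_n)-\pi(\phi)\bigr).
\end{equation}
With $\nu_n(t):=\int_0^t(\mu_n-\mu)$, we have $w_n=-A^{2r}\nu_n$ by
\eqref{a1}, and thus
$\int_0^t(\mu_n-\mu,w_n)=-\frac12\norm{A^r\nu_n(t)}^2\le0$. Testing
\eqref{diff} by $w_n$ therefore leads to
\begin{equation}\label{gron}
 \frac\tau2\norm{w_n(t)}^2+\int_0^t(g_n-g,w_n)
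 \le L\int_0^t\norm{w_n}^2+\int_0^t(f_n-f,w_n).
\end{equation}
As $n\to\infty$, both $\int_0^t(g,w_n)$ and the last integral tend to zero,
while $\liminf_n\int_0^t(g_n,w_n)\ge0$ by \eqref{key} with $z=\phi$. Consider
the bounded measurable function $d(t):=\limsup_n\norm{w_n(t)}^2$. By
\eqref{gron} and the reverse Fatou lemma,
\[
 \tau\,d(t)\le2L\int_0^td\qquad\text{for every $t\in[0,T]$,}
\]
so that $d=0$ by Gronwall's lemma. The $w_n$ are bounded in $H^1(0,T;H)$ and
hence equicontinuous. Consequently, $w_n\to0$ in $C^0([0,T];H)$.

\step{Identification of the limit}
Now \eqref{diff} shows that $g_n\to g$ weakly in $L^2(0,T;H)$. For
$v\in\dom E$, inequality \eqref{key} with $z\equiv v$ thus reads
\[
 \int_J(g,\phi-v)\ge\int_J\bigl(E(\phi)-E(v)\bigr).
\]
Divide by $|J|$ and shrink $J$ to a common Lebesgue point $t$ of $g$ and
$E(\phi(\cdot))$. This yields \eqref{sub} at every such $t$.
\end{proof}

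\section{Asymptotic analysis}\label{ASY}

We now prove Theorem~\ref{main}. For $\sigma\in[0,\sigma_0]$, put
$b_j(\sigma):=(\lambda_j')^\sigma$ if $\lambda_j'>0$ and $b_j(\sigma):=0$
otherwise, and define
\[
 \cE_\sigma(v):=\frac12\sum_{j=1}^\infty b_j(\sigma)^2|(v,e_j')|^2+\Phi(v)
 \qquad\text{for $v\in H$.}
\]
The series equals $\norm{B^\sigma v}^2$ if $v\in V_B^\sigma$ and $+\infty$
otherwise, also when $\sigma=0$. Being a sum of nonnegative, convex and lower
semicontinuous terms that vanish at $0$, the functional $\cE_\sigma$ is an
energy. We have
\begin{equation}\label{bj}
 \lim_{\sigma\searrow0}b_j(\sigma)=b_j(0),\qquad
 b_j(\sigma)^2\le1+b_j(\sigma')^2\quad\text{for $\sigma\le\sigma'$.}
\end{equation}
By \eqref{hlam}, \eqref{hphi} and the choice of $\delta$, each $\cE_\sigma$
with $\sigma<\sigma_0$ is $M$-admissible for some $M$. By \eqref{bj}, a single
$M$ serves for all $\sigma\le\sigma_0/2$.

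\step{Equivalent formulation}
Problems $(P_\sigma)$ and $P(\cE_\sigma,f_\sigma)$ have the same solutions for
$0\le\sigma<\sigma_0$. Indeed, \eqref{eq1} is the equation in \eqref{a1},
because $\mu(t)\in V_A^{2r}$. Next, \eqref{eq2} says that
\[
 \bigl(B^\sigma\phi,B^\sigma(\phi-v)\bigr)+\Phi(\phi)\le(g,\phi-v)+\Phi(v)
 \quad\text{for all $v\in V_B^\sigma$.}
\]
This implies \eqref{sub} for $\cE_\sigma$, since
$\frac12\norm{B^\sigma\phi}^2-\frac12\norm{B^\sigma v}^2
\le(B^\sigma\phi,B^\sigma(\phi-v))$. Conversely, it follows from \eqref{sub} in
the standard way: replace $v$ by $\phi+\theta(v-\phi)$ with $0<\theta<1$, use
the convexity of $\Phi$, divide by $\theta$, and let $\theta\searrow0$.
Finally, a solution to $P(\cE_\sigma,f_\sigma)$ satisfies \eqref{reg}, because
$\cE_\sigma(\phi(\cdot))$ is bounded by Lemma~\ref{est}.

\step{Existence}
Fix $\sigma$, let $E:=\cE_\sigma$, and consider the Moreau--Yosida
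regularizations
\[
 E_n(v):=\min_{w\in H}\Bigl\{E(w)+\frac n2\norm{v-w}^2\Bigr\}.
\]
They are convex and Fr\'echet differentiable with Lipschitz continuous
gradient, and they increase pointwise to $E$ (see
\cite[Props.~2.6 and~2.11]{Bre}). The operator $R:=(I+\tau A^{2r})^{-1}$ is
bounded from $H$ into $V_A^{2r}$. Hence the Cauchy problem
\[
 \dt\phi_n=A^{2r}R\,G_n,\qquad
 G_n:=f_\sigma-\pi(\phi_n)-\nabla E_n(\phi_n),\qquad\phi_n(0)=\phi_0,
\]
is an ordinary differential equation in $H$ with a globally Lipschitz
nonlinearity, and it has a solution $\phi_n\in H^1(0,T;H)$. With
$\mu_n:=-RG_n$ we have $\dt\phi_n+A^{2r}\mu_n=0$ and
$\tau\dt\phi_n-\mu_n=G_n$. In other words, $(\phi_n,\mu_n)$ solves
$P(E_n,f_\sigma)$.

Since $E_n\le E$, the $E_n$ are $M$-admissible with a common $M$, and
Lemma~\ref{est} gives a subsequence that satisfies \eqref{c1}--\eqref{c2}.
Condition (b) of Lemma~\ref{stab} holds with $D=\dom E$. So does (a): if
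$u_n\to u$ weakly, then $\liminf_nE_n(u_n)\ge\liminf_nE_k(u_n)\ge E_k(u)$ for
every $k$, and $E_k(u)\to E(u)$. The limit therefore solves
$P(\cE_\sigma,f_\sigma)$, that is, $(P_\sigma)$.

\step{First conclusion}
Let $\sigma_n\searrow0$, and let $(\phi_n,\mu_n)$ solve $(P_{\sigma_n})$. We
may assume that $\sigma_n\le\sigma_0/2$. By \eqref{hf}, Lemma~\ref{est} then
applies with a constant independent of $n$. As
$\norm{B^{\sigma_n}\phi_n}^2\le2\cE_{\sigma_n}(\phi_n)$, the sequences in
\eqref{c1}--\eqref{c3} are bounded in the spaces indicated there. This proves
(i).

\step{Conclusion of the proof}
Assume \eqref{dens} and \eqref{c1}--\eqref{c3}. For every $j$,
\[
 (B^{\sigma_n}\phi_n,e_j')=b_j(\sigma_n)(\phi_n,e_j')\to
 b_j(0)(\phi,e_j')=(\phi-P\phi,e_j')\quad\text{weakly in $L^2(0,T)$,}
\]
whence $\zeta=\phi-P\phi$. The remaining assertions of (ii) follow from
Lemma~\ref{stab} with $E_n=\cE_{\sigma_n}$ and $E=\cE_0$, once we check (a) and
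(b). Condition (a) results from \eqref{bj}, Fatou's lemma for series, and the
weak lower semicontinuity of $\Phi$. For (b), take
$D:=V_B^{\sigma_0}\cap\dom\Phi$. On this set $\cE_{\sigma_n}\to\cE_0$ by
dominated convergence, using \eqref{bj} with $\sigma'=\sigma_0$. Since
$\cE_0-\Phi$ is continuous on $H$, the approximation required in (b) is
provided by \eqref{dens}, after passing to a subsequence along which the lower
limit is a limit. \qed

\begin{remark}
The computation leading to \eqref{gron} also applies to two solutions of
$(P_0)$. In that case the integral on the left is nonnegative, because
$\partial\cE_0$ is monotone, and the last integral vanishes. Gronwall's lemma
then shows that the first component $\phi$ is unique, as was already known from
\cite{CGS2}. Hence, under \eqref{dens}, the first components of any family of
solutions to $(P_\sigma)$ converge to $\phi$ in $C^0([0,T];H)$ as
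$\sigma\searrow0$, without extraction of a subsequence.
\end{remark}

\end{document}
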